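\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cb}{C_{\mathrm{b}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an effective Ratner theorem]{A short proof of an effective Ratner theorem\\ for $\SL(2,\R)\ltimes\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A17 (11L07, 11J71, 11B57)}

\begin{abstract}
Browning and Vinogradov showed that the closed unipotent orbits which govern the gaps in $\sqrt n$ modulo $1$ equidistribute in the space of affine lattices at the rate $y^{1/4}\log^2(2+y^{-1})$. We give a short proof of their theorem, with the same rate and with five derivatives of the test function in place of eight. The only non-elementary input is Weil's bound to a prime modulus.
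\end{abstract}

\maketitle

\section{Introduction}

Ratner's classification of measures invariant under unipotent flows \cite{ratner} has led to many limit theorems in number theory, but it supplies no error terms. A well-known example is the theorem of Elkies and McMullen \cite{EM} on the gaps in $\sqrt n$ modulo $1$. The equidistribution statement behind it was made effective by Browning and Vinogradov \cite{BV}, who extended a method of Str\"ombergsson \cite{S15}. Our aim is to show that most of the machinery in that proof can be removed with no loss in the result.

We work in the group $G=\SL(2,\R)\ltimes\R^2$, where vectors are rows and
\[
(M,\bm x)(M',\bm x')=(MM',\bm xM'+\bm x').
\]
A matrix $M$ is identified with $(M,\bm 0)$. Let $\Gamma=\SL(2,\Z)\ltimes\Z^2$, and let $\mu$ be the invariant probability measure on $X=\Gamma\backslash G$. For $x\in\R$ and $y>0$ put
\[
h(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
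a(y)=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\qquad
u(x)=\left(h(x),\left(\frac x2,\frac{x^2}4\right)\right).
\]
The Lie algebra of $G$ has the basis
\[
X_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\quad
X_2=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right),\quad
X_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\quad
X_4=(1,0),\quad X_5=(0,1),
\]
whose elements act as left-invariant differential operators. We write $\|f\|_{\Cb^m}$ for the sum of $\|Df\|_\infty$ over all monomials $D$ of degree at most $m$ in these operators. The space $\Cb^m(X)$ consists of the $C^m$ functions for which this norm is finite.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that
\[
\left|\frac12\int_{-1}^1 f(u(x)a(y))\,dx-\int_X f\,d\mu\right|
\le C\|f\|_{\Cb^5}\,y^{1/4}\log^2(2+y^{-1})
\]
for all $f\in\Cb^5(X)$ and all $y>0$.
\end{theorem}

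This contains \cite[Thm.~1.1]{BV}, where the norm is $\|f\|_{\Cb^8}$. The same estimates also give a weighted version. Put $\|\rho\|_{W^{j,1}}=\sum_{0\le i\le j}\|\rho^{(i)}\|_{L^1}$.

\begin{theorem}\label{th:weighted}
For each $\eta\in(0,1)$ there is a constant $C(\eta)$ such that
\begin{multline*}
\left|\int_\R f(u(x)a(y))\rho(x)\,dx-\int_X f\,d\mu\int_\R\rho(x)\,dx\right|\\
\le C(\eta)\|\rho\|_{W^{1,1}}^{1-\eta}\|\rho\|_{W^{2,1}}^{\eta}\|f\|_{\Cb^5}\,y^{1/4}\log^2(2+y^{-1})
\end{multline*}
for all compactly supported $\rho\in W^{2,1}(\R)$, all $f\in\Cb^5(X)$ and all $y>0$.
\end{theorem}

This contains \cite[Thm.~1.2]{BV}, in which the power of the logarithm is unspecified and a second family of exponential sums has to be analysed.

\medskip

We keep the starting point of \cite{S15} and \cite{BV}, which is to expand $f$ along the torus fibres of $X$ and unfold the integral into complete exponential sums. In \cite{BV} these sums are estimated modulo every prime power, using the theory of Cochrane and Zheng \cite{CZ}. The primes $2$ and $3$ need separate arguments. The resulting bounds involve common divisors of the modulus and the frequencies, and these lead to a further division into cases.

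Our main observation is that cancellation is needed only modulo $p$ and $p^2$, and only when $p\nmid 2n$, where $n$ is the frequency along the fibre. The rest of the modulus, say $r$, may be treated trivially. Indeed, it enters the final estimate with weight $r^{-1/2}$, and $\sum r^{-1/2}$ converges over the cube-full integers. (It diverges over the square-full integers, which is why $p^2$ is retained.) The bound obtained in this way is independent of all the other frequencies, and so it holds with an arbitrary $C^1$ weight. A single pointwise inequality, Lemma~\ref{lem:decay}, then replaces the calculations in Iwasawa coordinates. Finally, the main term is quoted in \cite{BV} from the spectral theory of the horocycle flow. We evaluate it to the required accuracy by a Riemann sum.

Several of the individual devices are familiar. Lemma~\ref{lem:decay} is a coordinate-free variant of \cite[Lemmas~4.2 and~4.4]{S15}. Estimating an inconvenient factor of the modulus trivially is a standard step (see \cite[\S2]{DM}, for example), and the argument modulo $p^2$ is classical stationary phase (cf.\ \cite[Lemma~12.2]{IK}). For the main term we use the coordinates of Athreya and Cheung \cite{AC}, which build on work of Boca, Cobeli and Zaharescu \cite{BCZ}. The equidistribution of consecutive Farey denominators, on which that step rests, appears in \cite{KZ}.

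Two later papers treat related questions. Vinogradov \cite{V} handles general lifts of horocycles, again using \cite{CZ}, with an exponent of at most $\frac1{16}$. Radziwi\l\l\ and Technau \cite{RT} prove the existence of the gap distribution of $\sqrt n$ modulo $1$ by the circle method. Neither result implies Theorem~\ref{th:main}.

\medskip

Section~\ref{sec:fourier} splits the integral into a main term and an error term. The exponential sum is bounded in Section~\ref{sec:exp} and the error term in Section~\ref{sec:error}. Section~\ref{sec:main} deals with the main term, and may be skipped by a reader who is content to quote the effective equidistribution of closed horocycles. Theorem~\ref{th:weighted} is deduced in Section~\ref{sec:weighted}.

\medskip
\noindent\textbf{Notation.}
We write $e(z)=e^{2\pi iz}$, and $\omega(q)$ for the number of distinct primes dividing $q$. A bar denotes the multiplicative inverse. Implied constants are absolute unless a subscript shows otherwise. Both theorems are homogeneous in $f$ and trivial for $y>1$, so we assume throughout that
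\[
\|f\|_{\Cb^5}\le1,\qquad 0<y\le1.
\]

\section{Fourier decomposition}\label{sec:fourier}

For a continuous function $F$ on $X$, an integer $n\ge0$ and $M\in\SL(2,\R)$, define
\[
F_n(M)=\int_{\R^2/\Z^2}F((1,\bm\xi)M)\,e(-n\xi_1)\,d\bm\xi .
\]
Given coprime integers $c$ and $d$, let $\gamma_{c,d}\in\SL(2,\Z)$ have bottom row $(c,d)$. Since $(1,\bm\xi)\gamma_{c,d}=\gamma_{c,d}(1,\bm\xi\gamma_{c,d})$, a change of variables gives
\begin{equation}\label{eq:coefficient}
f_n(\gamma_{c,d}M)=\int_{\R^2/\Z^2}f((1,\bm\xi)M)\,e\bigl(-n(d\xi_1-c\xi_2)\bigr)\,d\bm\xi .
\end{equation}
In particular, the choice of $\gamma_{c,d}$ is immaterial, and $f_0$ is a function on $\SL(2,\Z)\backslash\SL(2,\R)$.

Each non-zero vector in $\Z^2$ is uniquely of the form $n(d,-c)$, with $n\ge1$ and $c,d$ coprime. Moreover, $u(x)=(1,(x/2,-x^2/4))\,h(x)$. Fourier inversion on $\R^2/\Z^2$ therefore shows that
\begin{equation}\label{eq:split}
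f(u(x)a(y))=f_0(h(x)a(y))+R(x),
\end{equation}
where
\begin{equation}\label{eq:R}
R(x)=\sum_{n\ge1}\ \sum_{(c,d)=1}e\left(n\left(\frac{dx}2+\frac{cx^2}4\right)\right)f_n\bigl(\gamma_{c,d}\,h(x)a(y)\bigr).
\end{equation}
As $f$ is of class $C^3$, the series converges absolutely and locally uniformly in $x$.

We have $u(x+2)=u(2)u(x)$ with $u(2)\in\Gamma$, and so $R$ has period $2$. It is convenient to integrate over two periods. For $k\in\Z$ we put
\[
I(y)=\int_0^1f_0(h(x)a(y))\,dx,\qquad
E_k(y)=\frac14\int_0^4R(x)\,e\left(\frac{kx}4\right)dx,
\]
so that
\begin{equation}\label{eq:IE}
\frac12\int_{-1}^1f(u(x)a(y))\,dx=I(y)+E_0(y).
\end{equation}
The parameter $k$ is needed only for Theorem~\ref{th:weighted}.

The following lemma contains all that we need to know about $f_n$ for $n\ge1$.

\begin{lemma}\label{lem:decay}
Let $n\ge1$, and let $M\in\SL(2,\R)$ have bottom row $\bm v$. Then $\Phi(s)=f_n(h(s)M)$ is a $C^1$ function of period $1$, and
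\[
\|\Phi\|_\infty+\|\Phi'\|_\infty\ll\frac1{1+n^2|\bm v|^2}.
\]
\end{lemma}

\begin{proof}
Periodicity follows from \eqref{eq:coefficient}, since $h(1)$ has bottom row $(0,1)$.

For $\bm w\in\R^2$ we have $(1,\bm\xi)M(1,\bm w)=(1,\bm\xi+\bm wM^{-1})M$, and the first coordinate of $\bm wM^{-1}$ is $w_1v_2-w_2v_1$. Translating $F$ on the right by $(1,\bm w)$ therefore multiplies $F_n(M)$ by $e(n(w_1v_2-w_2v_1))$. On differentiating at $\bm w=\bm 0$ we find that
\begin{equation}\label{eq:laplace}
(DF)_n(M)=(1+4\pi^2n^2|\bm v|^2)F_n(M),\qquad\text{where } D=1-X_4^2-X_5^2,
\end{equation}
for every $F$ of class $C^2$. Next, we have $h(s)M=M\exp(sY)$, with
\[
Y=M^{-1}X_1M=v_2^2X_1-v_1^2X_2+v_1v_2X_3,
\]
whence $\Phi'(s)=(Yf)_n(h(s)M)$. The matrix $h(s)M$ also has bottom row $\bm v$. Applying \eqref{eq:laplace} once to $f$ and twice to $Yf$, we obtain
\[
|\Phi(s)|\le\frac{\|Df\|_\infty}{1+n^2|\bm v|^2},\qquad
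|\Phi'(s)|\le\frac{\|D^2Yf\|_\infty}{(1+n^2|\bm v|^2)^2}.
\]
This suffices, because $\|Df\|_\infty\ll1$ and $\|D^2Yf\|_\infty\ll|\bm v|^2$.
\end{proof}

\section{Complete exponential sums}\label{sec:exp}

We use Weil's bound in the following form. If $A,B,C\in\Z$ and $p\nmid 2A$ is prime, then
\begin{equation}\label{eq:weil}
\left|\sum_{z=1}^{p-1}e\left(\frac{Az^2+Bz+C\bar z}p\right)\right|\le3p^{1/2}.
\end{equation}
Indeed, for a rational function with $t\ge 1$ poles on the projective line, of orders $m_1,\dots,m_t$ prime to $p$, the bound is $(m_1+\dots+m_t+t-2)p^{1/2}$ (see \cite{weil} and \cite[Thm.~5]{bombieri}). When $p\nmid C$ there are two poles, of orders $2$ and $1$. When $p\mid C$ the sum is a quadratic Gauss sum with one term removed.

For $n\ge1$, let $\mathcal R_n$ be the set of positive integers $r$ such that every prime $p\mid r$ satisfies $p\mid 2n$ or $p^3\mid r$. Given an integer $c\ne0$, we write
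\begin{equation}\label{eq:qr}
|c|=qr,\qquad\text{where } q=\prod_{\substack{p^j\|c\\ p\nmid 2n,\ j\le2}}p^j .
\end{equation}
Then $r\in\mathcal R_n$.

\begin{lemma}\label{lem:exp}
Let $n,c,q,r$ be as above, let $k\in\Z$, and let $\Phi$ be a $C^1$ function of period $1$. Then
\[
\sum_{\substack{d\bmod 4c\\(c,d)=1}}e\left(-\frac{nd^2+kd}{4c}\right)\Phi\left(\frac{\bar d}c\right)
\ll3^{\omega(q)}q^{1/2}r\,\bigl(\|\Phi\|_\infty+\|\Phi'\|_\infty\bigr),
\]
where $\bar d$ is the inverse of $d$ modulo $c$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Parseval, the absolute values of the Fourier coefficients of $\Phi$ sum to at most $\|\Phi\|_\infty+\|\Phi'\|_\infty$. It is therefore enough to show that
\[
S=\sum_{\substack{d\bmod 4c\\(c,d)=1}}e\left(\frac{-nd^2-kd+4l\bar d}{4c}\right)
\]
satisfies $|S|\le4\cdot3^{\omega(q)}q^{1/2}r$ for every $l\in\Z$.

Write $1/(4c)\equiv\sum_{p^j\|4c}b_p/p^j \pmod 1$, with integers $b_p$ prime to $p$. For each $p^j\|4c$, the class of $4\bar d$ modulo $p^j$ depends only on $d$ modulo $p^j$. By the Chinese remainder theorem, $S$ is thus a product of sums modulo the $p^j$, each with at most $p^j$ terms. The primes $p\nmid q$ contribute at most $4r$ to this product. Each remaining factor has the shape
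\[
T=\sum_{\substack{z\bmod p^j\\p\nmid z}}e\left(\frac{Az^2+Bz+C\bar z}{p^j}\right),
\]
with $j\le 2$ and $A=-b_pn$, so that $p\nmid 2A$. We claim that $|T|\le3p^{j/2}$, which will complete the proof.

For $j=1$ this is \eqref{eq:weil}. For $j=2$ we replace $z$ by $z(1+pw)$, whose inverse is $\bar z(1-pw)$. This multiplies the summand by $e(w(2Az^2+Bz-C\bar z)/p)$. Averaging over $w$ modulo $p$ leaves only those $z$ for which
\[
2Az^3+Bz^2-C\equiv0\pmod p.
\]
There are at most $3p$ of these modulo $p^2$, as required.
\end{proof}

\section{Error terms}\label{sec:error}

We now show that
\begin{equation}\label{eq:Ebound}
E_k(y)\ll y^{1/4}\log^2(2+y^{-1}),
\end{equation}
uniformly in $k\in\Z$. We integrate \eqref{eq:R} term by term. When $c=0$ the argument of $f_n$ has bottom row $(0,\pm y^{-1/2})$. By Lemma~\ref{lem:decay}, these terms contribute $\ll\sum_{n\ge 1} y/n^2\ll y$.

When $c\ne0$ we substitute $t=x+d/c$. Taking the top left entry of $\gamma_{c,d}$ to be $\bar d$, we have
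\[
\gamma_{c,d}\,h(x)a(y)=h\left(\frac{\bar d}c\right)M_{c,t},\qquad
M_{c,t}=\begin{pmatrix}0&-1/(c\sqrt y)\\ c\sqrt y&ct/\sqrt y\end{pmatrix},
\]
and
\[
n\left(\frac{dx}2+\frac{cx^2}4\right)+\frac{kx}4=\frac{nct^2+kt}4-\frac{nd^2+kd}{4c}.
\]
As a function of $t$, the integrand now depends on $d$ only modulo $4c$. The ranges of integration $[d/c,d/c+4]$ tile $\R$ as $d$ runs through a residue class modulo $4c$. Hence the pair $(n,c)$ contributes
\[
\frac14\int_\R e\left(\frac{nct^2+kt}4\right)
\sum_{\substack{d\bmod 4c\\(c,d)=1}}e\left(-\frac{nd^2+kd}{4c}\right)
f_n\left(h\left(\frac{\bar d}c\right)M_{c,t}\right)dt
\]
to $E_k(y)$. By Lemmas~\ref{lem:decay} and~\ref{lem:exp}, with $|c|=qr$ as in \eqref{eq:qr}, this is
\[
\ll3^{\omega(q)}q^{1/2}r\int_\R\frac{dt}{1+n^2c^2(y+t^2/y)}
=\frac{\pi\sqrt y}{n}\cdot\frac{3^{\omega(q)}}{q^{1/2}\sqrt{1+n^2q^2r^2y}}.
\]
Dropping the restrictions on $q$, we conclude that
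\begin{equation}\label{eq:triple}
E_k(y)\ll y+\sqrt y\,\sum_{n\ge1}\frac1n\sum_{r\in\mathcal R_n}\ \sum_{q\ge1}\frac{3^{\omega(q)}}{q^{1/2}(1+nqr\sqrt y)}.
\end{equation}

For $N\ge1$ we have
\[
\sum_{q\le N}3^{\omega(q)}\le\sum_{q_1q_2q_3\le N}1\le N(1+\log N)^2.
\]
Splitting into dyadic ranges, we deduce that
\[
\sum_{q\ge1}\frac{3^{\omega(q)}}{q^{1/2}(1+q/Z)}
\ll\sum_{j\ge0}\frac{2^{j/2}(1+j)^2}{1+2^j/Z}\ll Z^{1/2}\log^2(2+Z)
\]
for every $Z>0$. With $Z=(nr\sqrt y)^{-1}$, the estimate \eqref{eq:triple} becomes
\[
E_k(y)\ll y^{1/4}\log^2(2+y^{-1})\sum_{n\ge1}\frac1{n^{3/2}}\sum_{r\in\mathcal R_n}\frac1{r^{1/2}}.
\]
Finally, $(1-p^{-1/2})^{-1}\le p^{1/4}$ for all but finitely many primes, and so
\[
\sum_{r\in\mathcal R_n}\frac1{r^{1/2}}
\le\prod_{p\mid2n}\frac1{1-p^{-1/2}}\prod_p\left(1+\frac{p^{-3/2}}{1-p^{-1/2}}\right)\ll n^{1/4}.
\]
The sum over $n$ therefore converges, and \eqref{eq:Ebound} follows.

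\section{The main term}\label{sec:main}

By \eqref{eq:IE} and \eqref{eq:Ebound}, Theorem~\ref{th:main} is reduced to the following weak form of the equidistribution of closed horocycles. Spectral methods give any exponent below $\frac12$ (see \cite{sarnak,S13}), but we have no need of this.

\begin{lemma}\label{lem:main}
We have $I(y)=\int_Xf\,d\mu+O(y^{1/4})$.
\end{lemma}

\begin{proof}
Let $Q=y^{-1/2}$ and $\Delta=\{(\alpha,\beta)\in(0,1]^2:\alpha+\beta>1\}$. For $(\alpha,\beta)\in\Delta$ put
\[
P=P(\alpha,\beta,s)=\begin{pmatrix}\beta&(s-1)/\alpha\\ \alpha&s/\beta\end{pmatrix},\qquad
\Psi(\alpha,\beta)=\frac1{\alpha\beta}\int_0^1f_0(P)\,ds,
\]
and let $\Psi=0$ outside $\Delta$. We dissect $[0,1]$ at the fractions with denominator at most $Q$. Consecutive fractions $b/q<b'/q'$ satisfy $b'q-bq'=1$, and $(q,q')$ runs once through the coprime pairs in $Q\Delta$. For $x=b/q+s/(qq')$ we have
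\[
\begin{pmatrix}q'&-b'\\q&-b\end{pmatrix}h(x)a(y)=P\left(\frac qQ,\frac{q'}Q,s\right).
\]
Removing the coprimality condition with the M\"obius function $\mu_{\mathrm M}$, we obtain
\begin{equation}\label{eq:farey}
I(y)=\frac1{Q^2}\sum_{(q,q')=1}\Psi\left(\frac qQ,\frac{q'}Q\right)
=\sum_{j\le Q}\frac{\mu_{\mathrm M}(j)}{j^2}\,\Sigma\left(\frac jQ\right),
\end{equation}
where $\Sigma(\eps)=\eps^2\sum_{\bm w\in\eps\Z^2}\Psi(\bm w)$.

We claim that $\Sigma(\eps)=\int_\Delta\Psi+O(\sqrt\eps)$ for $0<\eps\le1$. Write $m=\min(\alpha,\beta)$, so that $\alpha\beta>m/2$ on $\Delta$. The matrices
\[
P^{-1}\partial_\alpha P=\begin{pmatrix}\frac{1-s}\alpha&\frac{s(1-s)}{\alpha^2\beta}\\[2pt] \beta&\frac{s-1}\alpha\end{pmatrix},\qquad
P^{-1}\partial_\beta P=\begin{pmatrix}\frac s\beta&\frac{s(s-1)}{\alpha\beta^2}\\[2pt] -\alpha&-\frac s\beta\end{pmatrix}
\]
have entries $O(m^{-2})$. Since $f_0$ and its first left-invariant derivatives are bounded, it follows that $\Psi\ll m^{-1}$ and $|\nabla\Psi|\ll m^{-3}$ on $\Delta$. Note also that the slices $\alpha=z$ and $\beta=z$ of $\Delta$ are half-open intervals of length $z$.

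Put $\delta=\sqrt\eps$. The region $m<\delta$ then contributes $O(\delta)$ to both the sum and the integral. The rest of $\Delta$ is a convex polygon $\Delta'$, which we cover by the squares $\bm w+[0,\eps)^2$ with $\bm w\in\eps\Z^2$. On a square inside $\Delta'$ the function $m$ varies by a factor of at most $2$, so these squares give a total error $\ll\eps\int_{\Delta'}m^{-3}\ll\eps/\delta$. There are $O(1/\eps)$ other squares meeting $\Delta'$, and each gives an error $O(\eps^2/\delta)$. This proves the claim, and \eqref{eq:farey} yields
\[
I(y)=\frac1{\zeta(2)}\int_\Delta\Psi+O(Q^{-1/2}).
\]

It remains to identify the constant (cf.\ \cite[Thm.~1.1]{AC}). Let $0<s<1$. A point of $\Z^2P$ in the open cone spanned by the rows of $P$ has first coordinate at least $\alpha+\beta>1$. Hence the rows are determined by the lattice: among its primitive points in $(0,1]\times\R$, they have the greatest negative and the least positive slope. Thus $P$ maps $\Delta\times(0,1)$ injectively into $\SL(2,\Z)\backslash\SL(2,\R)$.

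Now $P=P(\alpha,\beta,0)h(t)$ with $t=s/(\alpha\beta)$, and the first column of $P$ has entries $\beta,\alpha$. Therefore $d\alpha\,d\beta\,dt$ is the usual Haar measure, for which $\SL(2,\Z)$ has covolume $\zeta(2)$. Since
\[
\int_\Delta\frac{d\alpha\,d\beta}{\alpha\beta}=-\int_0^1\frac{\log(1-\alpha)}\alpha\,d\alpha=\zeta(2),
\]
the image of $P$ has full measure. So $\zeta(2)^{-1}\int_\Delta\Psi$ is the mean value of $f_0$, which is $\int_Xf\,d\mu$.
\end{proof}

The proof of Theorem~\ref{th:main} is now complete.

\section{Proof of Theorem \ref{th:weighted}}\label{sec:weighted}

We integrate the two terms of \eqref{eq:split} against $\rho$. Let $\hat\rho(\xi)=\int_\R\rho(x)e(-\xi x)\,dx$. Integration by parts gives $\hat\rho(k/4)\ll\|\rho\|_{W^{j,1}}(1+|k|)^{-j}$ for $j=1,2$, and hence
\[
\hat\rho(k/4)\ll\|\rho\|_{W^{1,1}}^{1-\eta}\|\rho\|_{W^{2,1}}^\eta(1+|k|)^{-1-\eta}.
\]
Expanding $\sum_{m\in\Z}\rho(x+4m)$ in a Fourier series and applying \eqref{eq:Ebound}, we find that
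\[
\int_\R R(x)\rho(x)\,dx=\sum_{k\in\Z}\hat\rho(k/4)E_k(y)
\ll_\eta\|\rho\|_{W^{1,1}}^{1-\eta}\|\rho\|_{W^{2,1}}^\eta\,y^{1/4}\log^2(2+y^{-1}).
\]

The other term involves pieces of a closed horocycle, and here we quote a known result, as is done in \cite{BV}. For $1\le z\le2$ and $0<y\le1$ one has
\[
\int_0^zf_0(h(x)a(y))\,dx=z\int_Xf\,d\mu+O\bigl(\|f\|_{\Cb^4}\,y^{1/2}\log^3(2+y^{-1})\bigr).
\]
This is \cite[Thm.~1]{S13}, in the form stated in \cite[\S1.2]{S15}, with $g=a(y)$ and $T=z/y$. It shows that the function
\[
V(z)=\int_0^z\bigl(f_0(h(x)a(y))-I(y)\bigr)\,dx,
\]
which has period $1$, is $O(y^{1/4})$. By partial integration and Lemma~\ref{lem:main},
\begin{align*}
\int_\R f_0(h(x)a(y))\rho(x)\,dx
&=I(y)\int_\R\rho(x)\,dx-\int_\R V(x)\rho'(x)\,dx\\
&=\int_Xf\,d\mu\int_\R\rho(x)\,dx+O\bigl(\|\rho\|_{W^{1,1}}\,y^{1/4}\bigr).
\end{align*}
Since $\|\rho\|_{W^{1,1}}\le\|\rho\|_{W^{2,1}}$, this proves Theorem~\ref{th:weighted}.

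\end{document}
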